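\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}

\title{Degree formula for the Euler characteristic\\ without Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Zainoulline's degree formula for the Euler characteristic
by projecting varieties onto hypersurfaces.
A dimension count and one binomial identity take the place of
algebraic cobordism, resolution of singularities, Chern classes
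and the Riemann--Roch theorem.
\end{abstract}


\section{Introduction}

Let $f\colon Y\dashrightarrow X$ be a rational map of smooth irreducible
projective varieties of dimension $d\ge 1$ over a field of characteristic $0$.
The {\em degree formula} of Zainoulline \cite[Theorem~1.2]{Za} is the congruence
\begin{equation}\label{degfor}
\tau_{d-1}\cdot\chi(\OO_Y)\equiv
\deg f\cdot\tau_{d-1}\cdot\chi(\OO_X) \mod n_X .
\end{equation}
Here $n_X$ is the {\em index} of $X$, that is, the g.c.d.\ of the degrees
of its closed points, and
$$
\tau_m=\prod_{p\text{ prime}}p^{\lfloor m/(p-1)\rfloor}
$$
is the $m$-th {\em Todd number}.

The original proof rests on the algebraic cobordism of Levine and Morel
\cite{LM}. Haution \cite{Hau} gave a much simpler one, valid over any field,
and Koll\'ar \cite[\S4]{Ko} shortened it further.
All three proofs obtain the divisibility from the Riemann--Roch theorem,
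combined with the fact that $\tau_m$ clears the denominators of the
$m$-th Todd polynomial.

We show that neither is needed. The heart of the matter is the following
statement, which Koll\'ar \cite[\S4]{Ko} derives from Riemann--Roch and
resolution of singularities. What is new in this note is its elementary proof.

\begin{lem}\label{mainlem}
Let $X$ be a projective variety, possibly singular, over a field of
characteristic $0$. If $F$ is a coherent sheaf on $X$ whose support has
dimension at most $m$, then $n_X$ divides $\tau_m\cdot\chi(F)$.
\end{lem}

The idea is already visible for a smooth curve $C$. If $C$ has a plane model
of degree $e$ with $\nu$ nodes and no other singularities, then
$2\chi(\OO_C)=e(3-e)+2\nu$. A line cuts out a zero-cycle of degree $e$ on $C$,
and the points above the nodes form one of degree $2\nu$.
So $n_C$ divides $2\chi(\OO_C)$.
In any dimension, a general projection onto a hypersurface divides the degrees
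of closed points by $r$ only in codimension at least $r-1$.
The Todd numbers absorb this loss, because $r\tau_j$ divides $\tau_{j+r-1}$.
This makes an induction on dimension possible, without any description of the
singularities of the hypersurface.

Passing to the graph of $f$, as in \cite[\S3]{Hau}, we deduce

\begin{thm}\label{mainthm}
Let $f\colon Y\dashrightarrow X$ be a rational map of irreducible projective
varieties over a field of characteristic $0$, with $Y$ smooth of dimension
$d\ge1$. Let $Z\subset X$ be the closure of the image of $f$.
Put $\delta=[k(Y):k(Z)]$ if $\dim Z=d$, and $\delta=0$ otherwise. Then
\begin{equation}\label{maincong}
\tau_{d-1}\cdot\chi(\OO_Y)\equiv
\delta\cdot\tau_{d-1}\cdot\chi(\OO_Z) \mod n_X .
\end{equation}
In particular, \eqref{degfor} holds whenever $\dim X\le d$, and it holds
for $X$ of any dimension whenever $\dim Z<d$.
\end{thm}

The statement in \cite{Za} carries no hypothesis on dimensions, so one case
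remains, namely $\dim Z=d<\dim X$. There \eqref{degfor} can fail for every
choice of the integer $\deg f$ (see Example~\ref{counter}), and
\eqref{maincong} is its correct form.

The application to incompressibility \cite[Corollary~1.3]{Za} follows in full.

\begin{cor}\label{maincor}
Let $X$ and $Y$ be smooth irreducible projective varieties of positive
dimension over a field of characteristic $0$.
If some rational map $Y\dashrightarrow X$ has image of dimension less than
$\dim Y$, then $n_X\mid\tau_{\dim Y-1}\cdot\chi(\OO_Y)$. Moreover,
\begin{itemize}
\item[i)] $n_X\mid\tau_{\dim X}\cdot\chi(\OO_X)$;
\item[ii)] $X$ is incompressible unless
$n_X\mid\tau_{\dim X-1}\cdot\chi(\OO_X)$.
\end{itemize}
\end{cor}

Section~2 proves the standard facts we need and constructs the projection.
Lemma~\ref{mainlem} and Theorem~\ref{mainthm} are proved in Section~3, and
Corollary~\ref{maincor} in Section~4. Section~5 compares the argument with
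the earlier ones.

\paragraph{Notation and conventions}
The base field $k$ has characteristic $0$, and $\bar k$ is its algebraic
closure. From now on a {\em variety} is a reduced projective $k$-scheme and a
{\em sheaf} is a coherent sheaf. We write
$\chi(F)=\sum_i(-1)^i\dim_kH^i(F)$, and $\deg x=[k(x):k]$ for a closed point
$x$. The dimension of a sheaf is that of its support, and
$\dim\emptyset=-\infty$. On an irreducible variety, $\rk F$ is the rank of $F$
at the generic point. For a rational map $g\colon V\dashrightarrow H$ of
irreducible varieties, $\deg g=[k(V):k(H)]$ if $g$ is dominant and
$\dim V=\dim H$; otherwise $\deg g=0$.


\section{Coherent sheaves and general projections}

The material in \ref{ideals}--\ref{nish} is well known
(cf.\ \cite[\S\S1--2]{Ko} and \cite[\S2]{Hau}).
We include the proofs to show how little they require.

\begin{ntt}\label{ideals}
For a variety $W$ let $I_m(W)\subset\ZZ$ be the subgroup generated by the
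numbers $\chi(F)$, where $F$ is a sheaf on $W$ of dimension at most $m$.
These are the Esnault--Levine--Wittenberg indices of \cite{Ko}.
Note that $I_{-1}(W)=0$.

Any sheaf $F$ is killed by a product $J_1J_2\cdots J_n$, where each $J_i$ is
the ideal of an irreducible component of its support. The quotients of the
filtration $F\supset J_1F\supset J_1J_2F\supset\cdots$ are sheaves on these
components. Since $\chi$ is additive,
\begin{equation}\label{irred}
I_m(W)=\sum_V I_m(V),
\end{equation}
where $V$ runs over the irreducible closed subvarieties of $W$ of dimension
at most~$m$.
\end{ntt}

\begin{lem}\label{push}
Let $g\colon V\to H$ be a surjective morphism of irreducible varieties and let
$m=\dim V$. For any sheaf $F$ on $V$ and any line bundle $L$ on $H$,
$$
\chi(F)\equiv\deg g\cdot\rk F\cdot\chi(L)\mod I_{m-1}(H).
$$
\end{lem}

\begin{proof}
By the Leray spectral sequence, $\chi(F)=\sum_i(-1)^i\chi(R^ig_*F)$.
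If $\dim H<m$, all the terms lie in $I_{m-1}(H)$ and $\deg g=0$, so we are done.
Otherwise $g$ is finite over a dense open subset of $H$. Hence $R^ig_*F$ has
dimension less than $m$ for $i>0$, and $g_*F$ has rank $a=\deg g\cdot\rk F$.

Let $G$ be any sheaf of rank $a$ on $H$. For all large $n$ the sheaf $G(n)$ is
globally generated, so it has $a$ sections which form a basis at the generic
point. They give an injection $\OO_H(-n)^{\oplus a}\to G$ whose cokernel has
dimension less than $m$. Thus $\chi(G)\equiv a\cdot\chi(\OO_H(-n))$ modulo
$I_{m-1}(H)$. Apply this to $G=g_*F$ and to $G=L^{\oplus a}$ with the same $n$.
\end{proof}

\begin{lem}[Nishimura \cite{Ni}]\label{nish}
If a smooth irreducible variety $Y$ admits a rational map to a variety $X$,
then $n_X\mid n_Y$.
\end{lem}

\begin{proof}
Let $t_1,\ldots,t_d$ be regular parameters at a closed point $y\in Y$, and let
$K_i$ be the fraction field of the regular local ring
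$R_i=\OO_{Y,y}/(t_1,\ldots,t_i)$. The localization of $R_i$ at $(t_{i+1})$ is a
discrete valuation ring with fraction field $K_i$ and residue field $K_{i+1}$.
As $X$ is proper, a $K_i$-point of $X$ yields a $K_{i+1}$-point.
Now $X$ has a point over $K_0=k(Y)$, hence one over $K_d=k(y)$.
So $n_X\mid\deg y$.
\end{proof}

\begin{ntt}
Let $\pi\colon V\to H$ be a morphism of varieties, $S\subset V$ a closed subset
and $r\ge1$ an integer. We denote by $M_r(S)$ the closure in $H$ of the set
$$
\{\pi(x)\;:\;x\in S\text{ is a closed point with }\deg x=r\cdot\deg\pi(x)\}.
$$
\end{ntt}

\begin{lem}\label{proj}
Let $V$ be an irreducible variety of dimension $m$ and let $\mathcal S$ be a
finite collection of closed subsets of $V$. There is a birational morphism
$\pi\colon V\to H$ onto a hypersurface $H\subset\PP^{m+1}_k$ such that
$$
\dim M_r(S)\le\dim S-r+1\quad\text{for all }S\in\mathcal S\text{ and }r\ge1 .
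$$
\end{lem}

\begin{proof}
Add $V$ to $\mathcal S$ and embed $V$ in some $\PP^N_k$. Let $A$ be the affine
space of tuples $s=(s_0,\ldots,s_{m+1})$ of forms of degree $m+1$ on $\PP^N$.
We first count dimensions over $\bar k$.

Let $x_1,\ldots,x_r\in V(\bar k)$ be distinct points, where $1\le r\le m+2$,
and fix their homogeneous coordinates. For each $i$, some product of $m+1$
linear forms is nonzero at $x_i$ and vanishes at the other points.
So the linear map
$$
A\to(\bar k^{m+2})^r,\qquad s\mapsto(s(x_1),\ldots,s(x_r))
$$
is surjective. In particular, the condition $s(x_1)=0$ has codimension
$m+2>\dim V$ in $A$. Therefore a general $s$ vanishes nowhere on $V$ and
defines a morphism $\pi$ to $\PP^{m+1}$.

Likewise, the condition that $s(x_1),\ldots,s(x_r)$ be nonzero and proportional
has codimension $(r-1)(m+1)$. For $S\in\mathcal S$, the tuples
$(s,x_1,\ldots,x_r)$ which satisfy it, with distinct $x_i\in S(\bar k)$,
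thus form a locally closed set of dimension at most
$\dim A+r\dim S-(r-1)(m+1)$. Its fibre over a general $s$ is
$$
D_r(S)=\{(x_1,\ldots,x_r)\in S(\bar k)^r\;:\;x_i\text{ distinct, }
\pi(x_1)=\cdots=\pi(x_r)\}.
$$
Since $\dim S\le m$, for general $s$ we get
\begin{equation}\label{mult}
\dim D_r(S)\le r\dim S-(r-1)(m+1)\le\dim S-r+1 .
\end{equation}

We have restricted $s$ to finitely many dense open subsets of $A_{\bar k}$.
As $k$ is infinite, we may take $s\in A(k)$. Put $H=\pi(V)$.
By \eqref{mult} the set $D_{m+2}(V)$ is empty. Hence \eqref{mult} holds for all
$r\ge 1$, the fibres of $\pi$ are finite, and $H$ is a hypersurface.
Since $\dim D_2(V)<m$, a general point of $H(\bar k)$ has a single preimage.
In characteristic $0$ this means that $\pi$ is birational onto $H$.

Finally, let $x\in S$ be a closed point with $y=\pi(x)$ and $[k(x):k(y)]=r$.
A $k$-embedding $k(y)\to\bar k$ has $r$ distinct extensions to $k(x)$,
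and they form a point of $D_r(S)$ lying over $y$.
So $M_r(S)$ is contained in the closure of the image of $D_r(S)$ in $H$,
and \eqref{mult} gives the required bound.
\end{proof}


\section{Degree formula and Todd numbers}

We now prove Lemma~\ref{mainlem} and Theorem~\ref{mainthm}.
The index may drop under a projection, so we work with a finer condition on
degrees of closed points, which projections preserve.

\paragraph{The Todd numbers.}
All we need to know about them is that
\begin{equation}\label{todd}
r\cdot\tau_j\ \text{ divides }\ \tau_{j+r-1}
\qquad\text{for all }j\ge0,\ r\ge1 .
\end{equation}
Indeed, if a prime power $p^a$ divides $r$, then $r-1\ge p^a-1\ge a(p-1)$.
So the exponent of $p$ in $\tau_{j+r-1}$ exceeds the one in $\tau_j$
by at least $a$.

\begin{dfn}\label{divisible}
Let $q$ be a positive rational number. A variety $W$ is {\em $q$-divisible}
if for every $j\ge0$ there is a closed subset $S_j\subset W$ with
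$\dim S_j<j$ such that
$$
\deg x\in q\tau_j\ZZ\quad\text{for all closed points }x\in W\setminus S_j .
$$
For $j>\dim W$ this is no restriction, as we can take $S_j=W$.
Closed subvarieties of a $q$-divisible variety are $q$-divisible.
\end{dfn}

\begin{lem}\label{stable}
Every irreducible $q$-divisible variety $V$ of dimension $m$ has a birational
morphism onto a $q$-divisible hypersurface $H\subset\PP^{m+1}_k$.
\end{lem}

\begin{proof}
Choose subsets $S_j\subset V$ as in the definition, with $S_j=V$ for $j>m$.
Apply Lemma~\ref{proj} to this finite collection to get $\pi\colon V\to H$,
and put
$$
T_j=\bigcup_{r\ge1}M_r(S_{j+r-1}).
$$
The terms with $r>m+1$ are empty, and every term has dimension less than
$(j+r-1)-r+1=j$. So $T_j$ is closed and $\dim T_j<j$.

Let $y\in H\setminus T_j$ be a closed point. Pick a closed point $x\in V$ over
$y$ and write $\deg x=r\cdot\deg y$. Then $x\notin S_{j+r-1}$, by the
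definition of $T_j$. Using \eqref{todd} we find
$$
r\cdot\deg y=\deg x\in q\tau_{j+r-1}\ZZ\subset r\cdot q\tau_j\ZZ .
$$
Hence $\deg y\in q\tau_j\ZZ$.
\end{proof}

\paragraph{The Euler characteristic.}
On a hypersurface it can be computed by hand.

\begin{lem}\label{hyper}
If $H\subset\PP^{m+1}_k$ is a $q$-divisible hypersurface, then
$\chi(\OO_H(-1))\in q\ZZ$.
\end{lem}

\begin{proof}
Let $e$ be the degree of $H$. The subset $S_m\subset H$ of
Definition~\ref{divisible} has codimension at least $2$ in $\PP^{m+1}$.
So a general line over $k$ misses $S_m$ and does not lie in $H$.
Factoring the equation of $H$ on this line writes $e$ as a sum of degrees of
closed points of $H\setminus S_m$. Therefore
$e\in q\tau_m\ZZ\subset(m+1)q\ZZ$, by \eqref{todd} with $j=0$ and $r=m+1$.

On $\PP^{m+1}$ we have $\chi(\OO(t))=(t+1)\cdots(t+m+1)/(m+1)!$ for all
$t\in\ZZ$. The exact sequence $0\to\OO(-e-1)\to\OO(-1)\to\OO_H(-1)\to0$
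then gives
\[
(-1)^m\chi(\OO_H(-1))=\binom{e}{m+1}=\frac{e}{m+1}\binom{e-1}{m}\in q\ZZ .
\qedhere
\]
\end{proof}

\begin{prop}\label{key}
If $W$ is $q$-divisible, then $I_m(W)\subset q\ZZ$ for all $m$.
\end{prop}

\begin{proof}
We use induction on $m$, for all $W$ at once, starting from $I_{-1}(W)=0$.
By \eqref{irred} and the induction hypothesis, it suffices to show that
$\chi(F)\in q\ZZ$ when $F$ is a sheaf on an irreducible $q$-divisible variety
$V$ of dimension exactly $m$.
Take $V\to H$ as in Lemma~\ref{stable}. By Lemma~\ref{push},
$$
\chi(F)\in\rk F\cdot\chi(\OO_H(-1))+I_{m-1}(H).
$$
The first term lies in $q\ZZ$ by Lemma~\ref{hyper}, and
$I_{m-1}(H)\subset q\ZZ$ by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlem}]
Put $q=n_X/\tau_m$, and let $V\subset X$ be a closed subvariety of dimension
at most $m$. For $j\le m$, the degree of every closed point of $V$ lies in
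$n_X\ZZ=q\tau_m\ZZ\subset q\tau_j\ZZ$. So $V$ is $q$-divisible, with
$S_j=\emptyset$ for $j\le m$ and $S_j=V$ for $j>m$.
By Proposition~\ref{key} and \eqref{irred} we get $I_m(X)\subset q\ZZ$,
that is, $\tau_m\cdot I_m(X)\subset n_X\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $\Gamma\subset Y\times Z$ be the closure of the graph of $f$.
Its projections onto $Y$ and $Z$ have degrees $1$ and $\delta$.
Lemma~\ref{push}, applied to $\OO_\Gamma$ and to each projection, shows that
$$
\chi(\OO_Y)-\delta\cdot\chi(\OO_Z)\in I_{d-1}(Y)+I_{d-1}(Z).
$$
By Lemma~\ref{mainlem}, multiplication by $\tau_{d-1}$ sends the right hand
side into $n_Y\ZZ+n_Z\ZZ$. Now $n_X\mid n_Y$ by Lemma~\ref{nish}, and
$n_X\mid n_Z$ because $Z\subset X$. This proves \eqref{maincong}.

If $\dim Z<d$, then $\delta=\deg f=0$. If $\dim Z=d$ and $\dim X\le d$, then
$Z=X$ and $\delta=\deg f$. In both cases \eqref{maincong} is \eqref{degfor}.
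\end{proof}

\begin{ex}\label{counter}
Let $Y$ be the conic $x^2+y^2+z^2=0$ over $\mathbb R$ and let $E$ be an
elliptic curve over $\mathbb R$. Consider $X=Y\times E$ and $f(y)=(y,0)$.
Then $n_X=2$, $\tau_0=1$, $\chi(\OO_Y)=1$ and $\chi(\OO_X)=0$.
So \eqref{degfor} fails, whichever integer is taken for $\deg f$.
This is why $X$ has to be replaced by $Z$ when $\dim Z=d<\dim X$.
\end{ex}


\section{Incompressibility}

\begin{ntt}
Incompressibility of an irreducible variety $X$ means that $X$ has no rational
self-map with image of dimension less than $\dim X$.
\end{ntt}

\begin{proof}[Proof of Corollary~\ref{maincor}]
The first assertion is Theorem~\ref{mainthm} with $\delta=0$.
Taking $Y=X$ in it gives ii). Part i) is Lemma~\ref{mainlem} for $F=\OO_X$.
\end{proof}

\begin{ex}
The Severi--Brauer variety $X$ of a central division algebra of prime degree
$p$ has $\dim X=p-1$, $n_X=p$ and $\chi(\OO_X)=1$. As $p\nmid\tau_{p-2}$,
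we recover the known fact that $X$ is incompressible.
\end{ex}


\section{Comparison with the earlier proofs}

\begin{ntt}
Zainoulline \cite{Za} resolves the singularities of the graph of $f$, applies
the generalized degree formula of \cite{LM}, passes to connective $K$-theory
and concludes by Riemann--Roch.
Haution \cite{Hau} avoids cobordism and resolution. He uses a theorem of
Merkurjev on oriented cohomology theories \cite{Me} to express classes of
rank zero in $K_0(X)$ through smooth varieties of dimension $d-1$, and applies
Riemann--Roch to these.

The shortest earlier argument we know is Koll\'ar's \cite[\S4]{Ko}.
He writes the class of a sheaf of dimension less than $d$ on a smooth $X$ as a
difference of two vector bundles of equal rank. He then applies Riemann--Roch
and bounds the denominators of the Chern character and of the Todd class,
using the relation $r!\cdot\tau_j\mid\tau_{j+r-1}$, which contains \eqref{todd}.
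For Lemma~\ref{mainlem} in general he also uses resolution of singularities.
\end{ntt}

\begin{ntt}
Koll\'ar's deduction takes a few lines once intersection theory, the
Riemann--Roch theorem and the denominators of the Todd polynomials are granted.
Lemmas~\ref{proj}, \ref{stable}, \ref{hyper} and Proposition~\ref{key}
replace that deduction together with all three inputs, and they treat singular
varieties at no extra cost. Beyond the basic theory of schemes and their
dimension, we have used only the additivity of $\chi$, the Leray spectral
sequence, global generation of large twists and the value of $\chi(\OO(t))$
on projective space.
On the other hand, for smooth varieties of equal dimension the arguments of
Haution and Koll\'ar work over any field, whereas Lemma~\ref{proj} relies on
separability. Like \cite{Za}, we treat characteristic $0$ only.
\end{ntt}

\begin{ntt}
Computing $\chi(\OO_X)$ from a general projection onto a hypersurface is a
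classical idea for curves and surfaces; see Piene's proof of Noether's formula
\cite{Pi}. Euler characteristics of sheaves on hypersurfaces were used to bound
their index by Esnault, Levine and Wittenberg \cite[\S4]{ELW}.
The ingredient added here is $q$-divisibility and its stability under
projection, which let the argument be repeated on the singular locus.

The proof also accounts for the Todd numbers without the Todd class.
It works for any sequence of positive integers $t_j$ with
$r\cdot t_j\mid t_{j+r-1}$ for all $j$ and $r$.
Taking $r=p$ repeatedly shows that $p^{\lfloor j/(p-1)\rfloor}$ divides $t_j$
for each prime $p$. So $(\tau_j)$ is the smallest such sequence.
\end{ntt}


\end{document}
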